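\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ann}{Ann}

\title[On Divisors and Sets of Lengths in Weyl Algebras]{On Divisors and Sets of Lengths in Weyl Algebras and Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonzero element of a Weyl algebra has finitely many right divisors up to scalars, and they form a partially ordered set. We show that every finite partially ordered set with a least and a greatest element arises in this way in the first complex Weyl algebra. The same holds in the enveloping algebra of every non-abelian finite-dimensional complex Lie algebra, and in quantum affine spaces and $q$-Weyl algebras with a parameter that is not a root of unity. As a corollary, every nonempty finite set of integers greater than one is the set of factorization lengths of an element of the Weyl algebra, which answers a question of Smertnig. We also prove that deciding reducibility in a Weyl algebra over $\QQ$ is NP-complete.
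\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard measure of non-unique factorization in a domain is the \emph{set of lengths} of an element $f$, that is, the set of all $\ell$ such that $f$ is a product of $\ell$ irreducible elements. In the commutative setting several natural classes are known in which these sets are as arbitrary as possible. Kainrath \cite{Kai} proved that every nonempty finite subset of $\{2,3,\ldots\}$ is a set of lengths in a Krull monoid with infinite class group and a prime divisor in each class. Frisch \cite{Fri} proved the same for the ring of integer-valued polynomials. For noncommutative Noetherian domains much less is known; see \cite{BBNS,Sme}.

The basic example is the first Weyl algebra $A_1$, generated by $x$ and $\pa$ with $\pa x-x\pa=1$. The identity
\[
\pa\cdot\pa\cdot x=(x\pa+2)\cdot\pa
\]
gives an element with set of lengths $\{2,3\}$. Bell, Heinle and Levandovskyy \cite{BHL} proved that each nonzero element of a Weyl algebra has only finitely many factorizations up to scalars, and likewise for enveloping algebras and many quantum algebras. Their sets of lengths are therefore finite. Smertnig \cite[\S5]{Sme} asked whether, as in the theorems of Kainrath and Frisch, every finite subset of $\{2,3,\ldots\}$ occurs in the complex Weyl algebra. We show that it does, and that the whole pattern of factorizations can be prescribed.

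To state this, let $f$ be a nonzero element of a domain $A$. The \emph{divisor poset} $\Div_A(f)$ is the set of principal left ideals $Av$ containing $f$, ordered by reverse inclusion. Its elements are the right divisors of $f$ up to units. It has least element $A$ and greatest element $Af$. When it is finite, its maximal chains correspond to the factorizations of $f$ into irreducibles, taken up to units and with the order of the factors retained. Our main result says that finiteness is the only restriction on this poset.

\begin{theorem}\label{thm:main}
Let $k$ be an uncountable algebraically closed field, and let $A$ be one of the following $k$-algebras:
\begin{enumerate}
\item a Weyl algebra $A_n$ with $n\ge1$, where $k$ has characteristic zero;
\item the enveloping algebra of a non-abelian finite-dimensional Lie algebra, where $k$ has characteristic zero;
\item a quantum affine space in which some parameter $q_{ij}$ is not a root of unity;
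\item a $q$-Weyl algebra in which some parameter $q_i$ is not a root of unity.
\end{enumerate}
Then a poset is isomorphic to $\Div_A(f)$ for some nonzero $f\in A$ if and only if it is finite and has a least and a greatest element.
\end{theorem}

The ``only if'' part is the theorem of \cite{BHL}. The closest precedent that we know for the ``if'' part concerns free algebras, where the divisor posets are the finite distributive lattices, by work of Bergman and Cohn \cite[Chapter 4]{Cohn}. In a free algebra, all factorizations of an element have the same length. For our algebras we obtain the following.

\begin{corollary}\label{cor:lengths}
Let $\ell_1,\ldots,\ell_r\ge2$ be integers, not necessarily distinct, with $r\geq1$.
\begin{enumerate}[{\rm(a)}]
\item Each algebra in Theorem \ref{thm:main} contains an element with exactly $r$ factorizations into irreducibles up to scalars, of lengths $\ell_1,\ldots,\ell_r$.
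\item Over any field of characteristic zero, each Weyl algebra $A_n$ contains an element whose set of lengths is $\{\ell_1,\ldots,\ell_r\}$.
\end{enumerate}
\end{corollary}

The construction also has a computational consequence. Commutative polynomials over $\QQ$ in a fixed number of variables can be factored in polynomial time \cite{Kal}. There are factorization algorithms for Weyl algebras \cite{GHL,LH}, and the presumed difficulty of such factorization problems has been used in cryptography \cite{BH}, but we are not aware of an earlier hardness result. We encode an element of $A_n(\QQ)$ of degree $d$ densely, by listing in binary the coefficients of all monomials of degree at most $d$.

\begin{theorem}\label{thm:NP}
For each fixed $n\ge1$, deciding whether an element of $A_n(\QQ)$ is a product of two non-units is NP-complete.
\end{theorem}

The proofs build on the main idea of \cite{BHL}. Factors of a fixed element cannot move in an algebraic family. Such a family would have a pole, and after rescaling the factors by a uniformizer and reducing, one would obtain zero divisors in a domain. We use this idea in three ways.

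First, it implies that in a finite-dimensional subspace $U$ of a simple module, only finitely many lines have a principal annihilator. We let commuting elements $h-t_i$ act on $U$ so that exactly the desired subproducts carry a given vector to one of these isolated lines. A Darboux transformation then turns those subproducts into the divisors of a single element. Second, the rescaling argument, applied to a normal element, lets us move between an algebra and its localizations. Third, applied at the places of $\QQ$, it bounds the size of the factors, which gives membership in NP.

The paper is organized as follows. In \S2 we describe the algebras and compare divisors in them with divisors in their localizations. In \S3 we prove a general criterion for all finite posets to occur, and in \S4 we verify it and prove Theorem \ref{thm:main}. In \S5 we prove Corollary \ref{cor:lengths} and Theorem \ref{thm:NP}. Examples and remarks are given in \S6.

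\subsection{Notation}
Throughout, $k$ is a field and algebras are unital. Modules are left modules unless stated otherwise, and $\Ann(w)$ is the annihilator of a vector $w$. We write $[N]=\{1,\ldots,N\}$. A poset is \emph{bounded} if it has a least and a greatest element.

\section{The algebras and their localizations}

The Weyl algebra $A_n$ is the tensor product of $n$ copies of $A_1$. A quantum affine space has generators $x_1,\ldots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ii}=q_{ij}q_{ji}=1$. A $q$-Weyl algebra is a tensor product of algebras $k\langle x,\pa\rangle/(\pa x-q_ix\pa-1)$ with $q_i\in k^*$. These algebras and the enveloping algebras are domains whose units are the nonzero scalars. We use the following result.

\begin{theorem}[{\cite[Theorem 1.3]{BHL}}]\label{thm:BHL}
In a Weyl algebra, an enveloping algebra of a finite-dimensional Lie algebra, a quantum affine space or a $q$-Weyl algebra, each nonzero non-unit has at least one and only finitely many factorizations into irreducibles, up to scalars. In particular, all divisor posets are finite.
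\end{theorem}

Multiplying $f$ by a unit on either side does not change $\Div_A(f)$ up to isomorphism. The next two lemmas compare divisor posets in different rings.

\begin{lemma}\label{lem:sub}
Let $F_0\subseteq F_1\subseteq\cdots$ be a filtration of a ring $A$ whose associated graded ring is a domain. Then $\Div_A(f)\cong\Div_{F_0}(f)$ for every nonzero $f\in F_0$.
\end{lemma}

\begin{proof}
The filtration degree is additive on products. So if $uv$ is a nonzero element of $F_0$, then $u,v\in F_0$. It follows that $F_0v\mapsto Av$ is an isomorphism of the two posets.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $A$ be a domain, and let $\pi\ne0$ be an element such that $\pi A=A\pi$, the ring $A/\pi A$ is a domain, and $\bigcap_m\pi^mA=0$. Put $A'=A[\pi^{-1}]$. Then $\Div_A(f)\cong\Div_{A'}(f)$ for every $f\in A\setminus\pi A$. Consequently, every divisor poset of $A'$ is a divisor poset of $A$.
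\end{lemma}

\begin{proof}
For nonzero $u\in A'$, let $\nu(u)$ be the largest $m\in\ZZ$ with $u\in\pi^mA$. Conjugation by $\pi$ preserves $A$ and $\pi A$, and $A/\pi A$ is a domain. Hence $\nu(uv)=\nu(u)+\nu(v)$.

Every divisor $v$ of $f$ in $A$ has $\nu(v)=0$. If $f=uv$ in $A'$ and $m=\nu(v)$, then both factors of $f=(u\pi^m)(\pi^{-m}v)$ have value zero, so they lie in $A$. Thus $Av\mapsto A'v$ is surjective. If $v'=wv$ with $w\in A'$ and $\nu(v)=\nu(v')=0$, then $\nu(w)=0$ and $w\in A$. So the map is an isomorphism of posets. Finally, every nonzero element of $A'$ is a power of $\pi$ times an element of $A\setminus\pi A$.
\end{proof}

These lemmas will reduce Theorem \ref{thm:main} to four generalized Weyl algebras in the sense of Bavula \cite{Bav}, which we treat together.

\begin{definition}\label{def:W}
Let $k$ be algebraically closed, and let $(R,\sigma,a)$ be one of the following:
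\begin{enumerate}[(i)]
\item $R=k[\theta]$, $\sigma(\theta)=\theta+1$ and $a\in\{1,\theta\}$, where $k$ has characteristic zero;
\item $R=k[\theta^{\pm1}]$, $\sigma(\theta)=q\theta$ and $a\in\{1,\theta-1\}$, where $q\in k^*$ is not a root of unity.
\end{enumerate}
Put $K=k(\theta)$, and let $B=K[x^{\pm1};\sigma]$ be the skew Laurent ring with $rx=x\sigma(r)$ for $r\in K$. We denote by $W$ the subalgebra of $B$ generated by $R$, $x$ and $y=x^{-1}a$.
\end{definition}

The algebra $W$ is $\ZZ$-graded, with $W_i=x^iR$ and $W_{-i}=y^iR$ for $i\ge0$. The ring $B$ is its Ore localization at $R\setminus\{0\}$. For $i\ge0$ we have
\begin{equation}\label{eq:xy}
y^ix^i=\sigma(a)\sigma^2(a)\cdots\sigma^i(a),\qquad
x^iy^i=a\,\sigma^{-1}(a)\cdots\sigma^{1-i}(a).
\end{equation}
Let $\Omega=k$ in case (i) and $\Omega=k^*$ in case (ii). For $\mu\in\Omega$ and $j\in\ZZ$, write $\mu^{[j]}=\mu+j$ or $\mu^{[j]}=q^j\mu$, respectively. Then $(\sigma^jr)(\mu)=r(\mu^{[j]})$. This action of $\ZZ$ on $\Omega$ is free, so each orbit is ordered like $\ZZ$.

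\begin{example}\label{ex:four}
The four algebras $W$ arise as follows.
\begin{enumerate}[(a)]
\item In case (i) with $a=\theta$, we have $W=A_1$, with $y=\pa$ and $\theta=x\pa$.
\item In case (i) with $a=1$, start from the enveloping algebra of the two-dimensional Lie algebra with $[\theta,x]=x$, also called the shift algebra. We obtain $W$ by inverting $x$.
\item In case (ii) with $a=1$, start from the quantum plane with $\theta x=qx\theta$. We obtain $W$ by inverting $x$ and then $\theta$.
\item In case (ii) with $a=\theta-1$, start from the first $q$-Weyl algebra and put $\theta=1+(q-1)x\pa$ and $y=(q-1)\pa$. We obtain $W$ by inverting $\theta$.
\end{enumerate}
Each inversion satisfies the hypotheses of Lemma \ref{lem:loc}. The quotient by $x$ is $k[\theta]$, the quotient by $\theta$ is $k[x^{\pm1}]$, and the condition on intersections follows by considering degrees. By Theorem \ref{thm:BHL}, all divisor posets of $W$ are therefore finite.
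\end{example}

\section{A criterion for all finite posets to occur}

In this section $A$ is a $k$-algebra that is a domain. For $h\in A$ and $t\in k$ we write
\[
N_t=A/A(h-t).
\]

\begin{definition}
A nonzero vector $w$ in an $A$-module is \emph{principal} if $\Ann(w)=Ab$ for some nonzero $b\in A$. In this case we also call the line $kw$ principal.
\end{definition}

\begin{lemma}\label{lem:finite}
Suppose that all divisor posets of $A$ are finite. Let $S$ be a simple module whose endomorphisms are scalars, and let $U\subseteq S$ be a subspace annihilated by a nonzero element of $A$. Then $U$ contains only finitely many principal lines.
\end{lemma}

\begin{proof}
Let $\chi\ne0$ annihilate $U$. The annihilator of a principal line in $U$ belongs to the finite set $\Div_A(\chi)$. If two nonzero vectors of $S$ have the same annihilator, then an endomorphism of $S$ maps one to the other, so they span the same line.
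\end{proof}

The next lemma converts principal vectors into divisors. The element $f$ in it is a Darboux transform of a polynomial in $h$, a construction familiar from the theory of commuting differential operators \cite{Wil,BHY}.

\begin{lemma}\label{lem:darboux}
Let $h\in A$ and let $t_1,\ldots,t_N\in k$ be such that $N_{t_1},\ldots,N_{t_N}$ are simple and pairwise non-isomorphic. For $T\subseteq[N]$ put $p_T=\prod_{i\in T}(h-t_i)$, and put $p=p_{[N]}$. Let $e$ be a vector in a simple module such that $e$ and $pe$ are principal, say $\Ann(e)=Ab$ and $\Ann(pe)=Ab'$. Then $b'p=fb$ for a nonzero $f\in A$, and
\[
\Div_A(f)\cong\{T\subseteq[N] : p_Te\text{ is principal}\},
\]
where the right side is ordered by inclusion.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem for polynomials in $h$, we have $A/Ap\cong\bigoplus_iN_{t_i}$. The summands are simple and pairwise non-isomorphic. Hence the left ideals containing $p$ are exactly the $Ap_T$, and $Ap_T\supseteq Ap_{T'}$ if and only if $T\subseteq T'$.

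For each $T$ we have
\begin{equation}\label{eq:cap}
Ab\cap Ap_T=\Ann(p_Te)\,p_T .
\end{equation}
In particular $b'p=fb$ for some $f\ne0$, and $Ab\cap Ap=Afb$. Since $pe$ generates the simple module, $e\in Ape$, and so $Ab+Ap=A$.

It follows that $I\mapsto Ab\cap I$ is an order isomorphism from the left ideals between $Ap$ and $A$ to those between $Afb$ and $Ab$. Right multiplication by $b$ identifies the latter with the left ideals containing $f$. These are therefore the left ideals $J_T$ defined by $J_Tb=Ab\cap Ap_T$.

By \eqref{eq:cap}, $J_T\cong\Ann(p_Te)$ as a module. A nonzero left ideal of a domain is principal exactly when it is isomorphic to $A$. So $J_T$ is principal if and only if $p_Te$ is principal.
\end{proof}

To choose the $t_i$ we need an interpolation lemma. Let $k$ be algebraically closed, let $s\ge2$, and fix distinct $c_1,\ldots,c_s\in k$. Put $G=(k^*)^s/k^*$ and
\[
\gamma(t)=[c_1-t:\cdots:c_s-t]\in G\qquad(t\notin\{c_1,\ldots,c_s\}).
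\]

\begin{lemma}\label{lem:interp}
For each $w\in G$ there is an irreducible variety $Y$ of tuples $(t_1,\ldots,t_{2s})$ with $\prod_i\gamma(t_i)=w$, such that:
\begin{enumerate}[{\rm(i)}]
\item for $i\ne j$, the map $(t_i,t_j):Y\to k^2$ is dominant;
\item for $\emptyset\ne T\subsetneq[2s]$, the map $\prod_{i\in T}\gamma(t_i):Y\to G$ is not constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a polynomial $g_0$ of degree less than $s$ whose values at $c_1,\ldots,c_s$ represent $w$. Consider $g=g_0+r\prod_j(t-c_j)$ with $\deg r\le s$. No $c_j$ is a root of $g$. At any other point, having a multiple root imposes two independent affine conditions on $r$. So for general $r$ the polynomial $g$ has $2s$ distinct roots, and these satisfy $\prod_i\gamma(t_i)=w$.

Identify $G$ with $(k^*)^{s-1}$ by dividing by the last coordinate. The logarithmic derivative of $\gamma$ is then
\[
\gamma'(t)=\left(\frac{c_j-c_s}{(t-c_j)(t-c_s)}\right)_{1\le j<s}.
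\]
By the Cauchy determinant, its values at any $s-1$ distinct points form a basis of $k^{s-1}$. Hence the variety of tuples with distinct entries and $\prod_i\gamma(t_i)=w$ is smooth, with tangent spaces
\[
\Big\{(\tau_i):\sum_i\tau_i\gamma'(t_i)=0\Big\}.
\]
Let $Y$ be one of its components. Any $s+1$ coordinates of a tangent vector can be prescribed freely, which gives (i).

For (ii), the products over $T$ and over its complement multiply to $w$, so we may assume $|T|\le s$. Choose a tangent vector with $\tau_i=1$ for one $i\in T$ and $\tau_j=0$ for the other $j\in T$. The logarithmic derivative of $\prod_{j\in T}\gamma(t_j)$ along it is $\gamma'(t_i)\ne0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $k$ be uncountable and algebraically closed. Let $A$ be a domain of countable dimension over $k$ in which all divisor posets are finite, and let $s\ge2$. Suppose that there are a simple module $S$, whose endomorphisms are scalars, and an $s$-dimensional subspace $U\subseteq S$ such that:
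\begin{enumerate}[{\rm(a)}]
\item $U$ has a basis of principal vectors and is annihilated by a nonzero element of $A$;
\item every linear map $U\to U$ is induced by some $h\in A$ for which $N_t$ is simple for all but finitely many $t\in k$.
\end{enumerate}
Then every bounded poset with $s$ elements is a divisor poset of $A$.
\end{theorem}

\begin{proof}
Let $P$ be the poset, with least element $0$ and greatest element $1$, and put $P'=P\setminus\{0\}$. For $\alpha\in P$ let
\[
E_\alpha=\{\beta\in P':\beta\le\alpha\}.
\]
These sets, ordered by inclusion, form a poset isomorphic to $P$. Index a basis of principal vectors of $U$ as $(e_\alpha)_{\alpha\in P}$. By Lemma \ref{lem:finite}, $U$ has only finitely many principal lines.

\smallskip
\emph{Step 1: the choice of $h$.}
Take variables $Z_\alpha$ for $\alpha\in P'$, and put $Z_0=1$. There are unique Laurent monomials $M_\beta$, for $\beta\in P'$, such that
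\[
Z_\alpha=\prod_{\beta\in E_\alpha}M_\beta\qquad(\alpha\in P),
\]
and they are multiplicatively independent. Indeed, this system of equations is unitriangular. For $E\subseteq P'$ put $M_E=\prod_{\beta\in E}M_\beta$. Then $M_E=Z_\alpha$ if and only if $E=E_\alpha$.

Choose $s$ general points $z_1,\ldots,z_s$ of the torus $(k^*)^{P'}$. The vectors $(Z_\alpha(z_j))_{j\in[s]}$, for $\alpha\in P$, form a basis of $k^s$. Identify $U$ with $k^s$ by sending $e_\alpha$ to this vector. In particular $e_0=(1,\ldots,1)$. Put
\[
w_E=(M_E(z_j))_{j\in[s]}\in U .
\]
We claim that
\begin{equation}\label{eq:claim}
w_E\text{ is principal}\iff E=E_\alpha\text{ for some }\alpha\in P .
\end{equation}
If $E=E_\alpha$, then $w_E=e_\alpha$ is principal. Otherwise, consider a principal line, spanned by $\sum\lambda_\alpha e_\alpha$. If $w_E$ lies on it, then the function $(\sum\lambda_\alpha Z_\alpha)/M_E$ takes the same value at $z_1$ and $z_2$. This function is not constant, because $M_E$ is none of the $Z_\alpha$. So we have a proper closed condition on $(z_1,\ldots,z_s)$. There are finitely many sets $E$ and finitely many principal lines, so \eqref{eq:claim} holds for a general choice.

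By (b), choose $h$ acting on $U=k^s$ as the diagonal matrix with distinct entries $c_1,\ldots,c_s$, such that $N_t$ is simple for all but finitely many $t$. For every polynomial $g$ we have
\begin{equation}\label{eq:eval}
g(h)e_0=(g(c_1),\ldots,g(c_s)).
\end{equation}

\smallskip
\emph{Step 2: the choice of the $t_i$.}
Fix a basis of $A$. Let $k_0\subseteq k$ be a countable subfield containing the structure constants of $A$, the coordinates of $1$ and $h$, and all $t$ for which $N_t$ is not simple.

For $\beta\in P'$, let $Y_\beta$ be the variety given by Lemma \ref{lem:interp} for the class of $w_{\{\beta\}}$ in $G$. A point of the irreducible variety $Y=\prod_\beta Y_\beta$ is a tuple $(t_1,\ldots,t_N)$, with $N=2s(s-1)$. Its indices are divided into blocks labelled by $P'$. By \eqref{eq:eval}, the class of $p_Te_0$ in $G$ is $\prod_{i\in T}\gamma(t_i)$.

Choose a point of $Y$ such that:
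\begin{enumerate}
\item any two of the $t_i$ are algebraically independent over $k_0$;
\item $p_Te_0$ is not principal whenever $T$ is not a union of blocks.
\end{enumerate}
By Lemma \ref{lem:interp} and the finiteness of the set of principal lines, these requirements exclude only countably many proper closed subsets of $Y$. Since $k$ is uncountable, such a point exists.

The modules $N_{t_i}$ are simple by the choice of $k_0$. Suppose that $N_{t_i}\cong N_{t_j}$ with $i\ne j$. Then $t_i$ is an eigenvalue of $h$ on $N_{t_j}$. This module and the action of $h$ on it are defined over $F=k_0(t_j)$. An eigenvector lies in $V\otimes_Fk$ for some finite-dimensional $F$-subspace $V$. The pencil $h-t:V\to V+hV$ has a maximal minor that is a nonzero polynomial in $F[t]$, since the coefficient of $t$ is injective. This minor vanishes at $t_i$, contradicting (1). So the $N_{t_i}$ are pairwise non-isomorphic.

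\smallskip
\emph{Step 3: conclusion.}
If $T$ is the union of the blocks labelled by $E\subseteq P'$, then $p_Te_0$ is a nonzero multiple of $w_E$. By (2) and \eqref{eq:claim}, the vector $p_Te_0$ is principal exactly when $T$ is the union of the blocks labelled by some $E_\alpha$. This includes $T=\emptyset$ and $T=[N]$. Lemma \ref{lem:darboux} now gives $f$ with $\Div_A(f)\cong P$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We verify the criterion for the algebras $W$ of Definition \ref{def:W}. A \emph{weight module} is a $W$-module that is a direct sum of eigenspaces of $\theta$. The element $x$ maps the space of weight $\mu$ to that of weight $\mu^{[1]}$, and $y$ maps it to that of weight $\mu^{[-1]}$. The following test for simplicity is of the kind used by Block \cite{Blo} and Bavula \cite{Bav}; we include a proof.

\begin{lemma}\label{lem:weights}
Let $g\in W$ have highest homogeneous component $x^mc_+$ and lowest homogeneous component $y^nc_-$, where $m\ge1$, $n\ge0$ and $c_\pm\in R\setminus\{0\}$. Put
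\[
\Phi_+=y^mx^mc_+,\qquad \Phi_-=x^ny^nc_- .
\]
\begin{enumerate}[{\rm(i)}]
\item Let $w$ be a nonzero vector in a weight module, with all its weights in one orbit. If $gw=0$, then $\Phi_+$ vanishes at the highest weight of $w$, and $\Phi_-$ vanishes at the lowest.
\item If $W/Wg$ has nonzero $R$-torsion, then $\Phi_+(\mu)=\Phi_-(\mu^{[j]})=0$ for some $\mu\in\Omega$ and some $j\ge m+n$.
\item Suppose that $g$ is irreducible in $B$, that $W/Wg$ has no $R$-torsion, and that $g$ acts injectively on every simple weight module. Then $W/Wg$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The highest component of $w$ is killed by $x^mc_+$, and hence by $\Phi_+$. The lowest is killed by $y^nc_-$, and hence by $\Phi_-$.

(ii) There are $\mu_0\in\Omega$ and $z\notin Wg$ with $(\theta-\mu_0)z=cg$ for some $c\in W$. Since $W$ is a domain, $c\notin(\theta-\mu_0)W$. So the image of $c$ in the graded right module $W/(\theta-\mu_0)W$ is nonzero and is killed by $g$. Let its lowest and highest components have degrees $i_0$ and $i_1$.

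On the piece of degree $i$, an element $r\in R$ acts from the right as the scalar $r(\mu_0^{[-i]})$. The highest component is killed by $x^mc_+y^m$, and the lowest by $y^nc_-x^n$. By \eqref{eq:xy} these elements equal $\sigma^{-m}(\Phi_+)$ and $\sigma^n(\Phi_-)$. Hence
\[
\Phi_+(\mu_0^{[-i_1-m]})=0=\Phi_-(\mu_0^{[-i_0+n]}),
\]
and we take $j=i_1-i_0+m+n$.

(iii) Since $B$ is a principal ideal domain, $B/Bg$ is simple. As $W/Wg$ has no $R$-torsion, every proper quotient of it is $R$-torsion. If it is not simple, it therefore has a simple quotient $M$ that is $R$-torsion. Then $M$ contains an eigenvector of $\theta$, which generates it, so $M$ is a weight module. The image of $1$ in $M$ is nonzero and killed by $g$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:W}
Let $k$ be uncountable and algebraically closed. Then every finite bounded poset is a divisor poset of $W$.
\end{proposition}

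\begin{proof}
The one-element poset is $\Div_W(1)$, so fix $s\ge2$. Choose $\omega,\omega'\in\Omega$ in distinct orbits, neither of which contains a zero of $a$. Let $S$ have basis $(e_j)_{j\in\ZZ}$, with
\[
re_j=r(\omega^{[j]})e_j\quad(r\in R),\qquad xe_j=e_{j+1},\qquad ye_j=a(\omega^{[j]})e_{j-1}.
\]
The weight spaces are one-dimensional, and $x$ and $y$ act bijectively. So $S$ is simple and its endomorphisms are scalars. Comparing homogeneous components gives $\Ann(e_j)=W(\theta-\omega^{[j]})$. In particular, $S$ is the only simple weight module with weights in the orbit of $\omega$.

Let $U$ be the span of $e_1,\ldots,e_s$. It is annihilated by
\[
\chi=\prod_{j=1}^s(\theta-\omega^{[j]}),
\]
so condition (a) of Theorem \ref{thm:criterion} holds.

To prove condition (b), let $\varphi:U\to U$ be linear. By Lagrange interpolation there are $r_i\in k[\theta]$ of degree less than $s$ such that
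\[
h_0=\sum_{i=0}^{s-1}x^ir_i+\sum_{i=1}^{s-1}y^ir_{-i}
\]
induces $\varphi$ on $U$. Put
\[
h=x^s\chi\,(\theta-\omega')^{s\deg a+1}+h_0+y^s\chi .
\]
This element also induces $\varphi$. We show that $W/W(h-t)$ is simple whenever $t$ is not an eigenvalue of $\varphi$, by applying Lemma \ref{lem:weights} to $g=h-t$ with $m=n=s$.

First we show that $g$ is irreducible in $B$. Write $g=\sum_{i=-s}^sx^ig_i$ with $g_i\in K$, and put $D=s\deg a+s$. Then
\[
\deg g_s=D+1,\qquad \deg g_{-s}=D,\qquad \deg g_i<D\quad(|i|<s).
\]
Give a term $x^ir$ of $B$ the degree $\deg r-i/(2s)$. This defines a filtration whose associated graded ring is a domain. The leading form of $g$ consists of the terms with $i=s$ and $i=-s$.

Call the difference between the largest and smallest exponents of $x$ in an element its \emph{width}. Width is additive on products, both in $B$ and in the graded ring. In any leading form the exponents of $x$ are congruent modulo $2s$, so its width is a multiple of $2s$. If $g=uv$, then the leading form of one factor must have width $2s$. That factor has width at least $2s$, so the other has width zero and is a unit of $B$.

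Next we locate the zeros of $\Phi_\pm$ using \eqref{eq:xy}. At most two orbits contain zeros of both functions.
\begin{itemize}
\item In the orbit of $\omega$, both vanish exactly at $\omega^{[1]},\ldots,\omega^{[s]}$.
\item If $a$ has a zero $\zeta$, then in its orbit $\Phi_+$ vanishes exactly at $\zeta^{[-s]},\ldots,\zeta^{[-1]}$, and $\Phi_-$ vanishes exactly at $\zeta,\ldots,\zeta^{[s-1]}$.
\end{itemize}
In both orbits, a zero of $\Phi_+$ and a zero of $\Phi_-$ are at most $2s-1$ steps apart. By Lemma \ref{lem:weights}(ii), $W/Wg$ has no $R$-torsion.

Finally, suppose that $g$ kills a nonzero vector $w$ in a simple weight module. The weights of such a module lie in one orbit. By Lemma \ref{lem:weights}(i), this orbit contains a zero of $\Phi_+$ that is not below some zero of $\Phi_-$. This rules out the orbit of $\zeta$. So the module is $S$, and the same lemma shows that $w\in U$. Then $t$ is an eigenvalue of $\varphi$, contrary to our assumption.

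By Lemma \ref{lem:weights}(iii), $W/Wg$ is simple. The proposition now follows from Theorem \ref{thm:criterion} and Example \ref{ex:four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The divisor posets are finite by Theorem \ref{thm:BHL}. Let $P$ be a finite bounded poset. By Proposition \ref{prop:W}, Example \ref{ex:four} and Lemma \ref{lem:loc}, it is a divisor poset of $A_1$, of the shift algebra, of the quantum plane and of the first $q$-Weyl algebra, under the stated assumptions on the characteristic and on $q$.

In cases (1), (3) and (4), two of the generators of $A$ generate one of these algebras. Filter $A$ by the total degree in the remaining generators. The associated graded ring is a domain, so Lemma \ref{lem:sub} applies.

For case (2), we first treat the Heisenberg algebra $\mathfrak h$, with basis $p,x,z$, where $[p,x]=z$ is central. We have $U(\mathfrak h)[z^{-1}]=A_1[z^{\pm1}]$, with $\pa=z^{-1}p$. The factors of an element of $A_1$ in this ring are homogeneous in $z$, so they are elements of $A_1$ times powers of $z$. Thus $P$ is a divisor poset of $A_1[z^{\pm1}]$. Since $U(\mathfrak h)/(z)=k[p,x]$, Lemma \ref{lem:loc} shows that it is a divisor poset of $U(\mathfrak h)$.

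Now let $\mathfrak g$ be non-abelian. If some $\operatorname{ad}\theta$ has a nonzero eigenvalue, then $\mathfrak g$ contains the two-dimensional non-abelian Lie algebra. Otherwise $\mathfrak g$ is nilpotent by Engel's theorem. In that case a non-central element of the second centre, together with an element not commuting with it, generates a Heisenberg algebra. So $\mathfrak g$ has a subalgebra $\mathfrak a$ such that $P$ is a divisor poset of $U(\mathfrak a)$.

Filter $U(\mathfrak g)$ by giving $\mathfrak a$ degree zero and $\mathfrak g$ degree at most one. By the Poincar\'e--Birkhoff--Witt theorem, the part of degree zero is $U(\mathfrak a)$. The associated graded ring is the enveloping algebra of $\mathfrak a\ltimes(\mathfrak g/\mathfrak a)$, which is a domain. Lemma \ref{lem:sub} completes the proof.
\end{proof}

\section{Proofs of Corollary \ref{cor:lengths} and Theorem \ref{thm:NP}}

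For the results over $\QQ$ we need an explicit instance of Lemma \ref{lem:darboux}. In $A_1$, put $\theta=x\pa$ and
\begin{equation}\label{eq:h}
h=\theta^2-\theta+x(1-\theta).
\end{equation}

\begin{proposition}\label{prop:zerosum}
Let $k$ have characteristic zero. Let $g_1,\ldots,g_N$ be distinct integers, different from $0$ and $-4$, whose sum is zero. Then there is a unique $f\in A_1(\ZZ)$ with
\[
f\pa=\pa\prod_{i=1}^N(1-g_ih).
\]
For every $n\ge1$, the poset $\Div_{A_n(k)}(f)$ is isomorphic to the poset of subsets $T\subseteq[N]$ with $\sum_{i\in T}g_i=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sub} we may take $n=1$. Put $t_i=1/g_i$. We first show that the modules $N_{t_i}$ are simple and pairwise non-isomorphic. It suffices to do this over the algebraic closure of $k$.

The roots of $c_i=\theta^2-\theta-t_i$ are $(1\pm\sqrt{\Delta_i})/2$, where
\[
\Delta_i=\frac{(g_i+2)^2-4}{g_i^2}.
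\]
Since $g_i\ne0,-4$, this is not the square of a rational number. Apply Lemma \ref{lem:weights} to $h-t_i$, with $m=1$ and $n=0$. Here $\Phi_+=(\theta+1)(1-\theta)$ and $\Phi_-=c_i$, and no orbit contains a zero of both. The element $h-t_i$ has width one, so it is irreducible in $B$. Hence $N_{t_i}$ is simple.

Suppose that $N_{t_i}\cong N_{t_j}$. The module $B/B(h-t_j)$ is one-dimensional over $K$. So $(h-t_i)r=r'(h-t_j)$ for some nonzero $r\in K$ and $r'\in B$, and comparing the extreme exponents of $x$ shows that $r'\in K$. Comparing coefficients gives $r=\sigma(r')$ and
\[
c_i/c_j=r'/\sigma(r').
\]
Thus $c_i$ and $c_j$ have the same number of roots in each orbit. It follows that $\sqrt{\Delta_j}=\pm\sqrt{\Delta_i}+2l$ for an integer $l$. Squaring gives $l=0$, because $\sqrt{\Delta_i}\notin\QQ$. So $\Delta_i=\Delta_j$ and $i=j$.

Now take the simple module $k[x]$ and $e=1$, with $\Ann(e)=A_1\pa$. We have $h\cdot1=x$ and $h\cdot x=0$. Hence
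\[
\prod_{i\in T}(1-g_ih)\cdot1=1-\Big(\sum_{i\in T}g_i\Big)x .
\]
We claim that $1-\lambda x$ is not principal for $\lambda\ne0$. Its annihilator contains $\pa^2$ and $(1-\lambda x)\pa+\lambda$, and no nonzero polynomial. A generator would have order one. It would have constant leading coefficient, since it divides $\pa^2$. It would therefore be a scalar multiple of $\pa+\lambda/(1-\lambda x)$, which is not in $A_1$.

The assertion now follows from Lemma \ref{lem:darboux}, with $b=b'=\pa$. The element $f$ has integer coefficients, since it is obtained by deleting the last $\pa$ from each monomial $x^i\pa^j$ of the right side.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lengths}]
(a) Apply Theorem \ref{thm:main} to the poset obtained from $r$ chains of lengths $\ell_1,\ldots,\ell_r$ by identifying their least elements and identifying their greatest elements.

(b) We use an array of numbers with vanishing slice sums, an idea taken from the work on integer-valued polynomials in \cite{Fri,FNR}. Let
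\[
X=[\ell_1]\times\cdots\times[\ell_r]\times[2].
\]
A \emph{slice} is a subset obtained by fixing one of the first $r$ coordinates. Let $V\subseteq\QQ^X$ be the span of the indicator functions of the slices. Choose $g\in V^\perp$ that is not orthogonal to any vector of $\{0,\pm1\}^X\setminus V$, and scale it so that its entries lie in $5\ZZ$.

Functions in $V$ do not depend on the last coordinate. So $V$ contains no standard basis vector, and no difference of two distinct ones. The entries of $g$ are therefore nonzero and distinct. Their sum is zero, so Proposition \ref{prop:zerosum} applies.

A subset of $X$ has sum zero exactly when its indicator function has the form $\sum_{j\le r}\phi_j(\xi_j)$. If two of the functions $\phi_j$ are not constant, this sum takes at least three values. So the subsets with sum zero are the unions of parallel slices, and the minimal nonempty ones are the slices.

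Maximal chains of such subsets correspond to ordered partitions of $X$ into slices. Slices in different directions meet, so a partition consists of all the slices in one direction. The lengths that occur are thus exactly $\ell_1,\ldots,\ell_r$.
\end{proof}

For membership in NP we need a bound on the factors. At a prime $p$, the rescaling argument of \cite{BHL} applies directly. At the archimedean place, we rescale the variables until multiplication is close to commutative. Write $\|u\|$ for the sum of the absolute values of the coefficients of $u$ in the basis of monomials $x^\alpha\pa^\beta$.

\begin{proposition}\label{prop:height}
Let $f\in A_n(\ZZ)$ have total degree $d\ge1$, and let $f=uv$ in $A_n(\QQ)$. After multiplying $u$ and $v$ by mutually inverse scalars, we have $u,v\in A_n(\ZZ)$ and
\[
\|u\|\,\|v\|\le 2^{2nd+1}\rho^{\,d}\,\|f\|,\qquad\text{where }\rho=nd\,2^{nd+1}.
\]
\end{proposition}

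\begin{proof}
We may assume that $u$ has coprime integer coefficients. Write $v=cv'$, where $c\in\QQ$ and $v'$ also has coprime integer coefficients. For every prime $p$ the ring $A_n(\mathbb F_p)$ is a domain, so $uv'$ is nonzero modulo $p$. Hence $c\in\ZZ$.

Identify $x^\alpha\pa^\beta$ with the commutative monomial $x^\alpha\xi^\beta$, and denote the commutative product by a dot. Then $\deg u+\deg v=d$, and
\begin{equation}\label{eq:star}
uv=\sum_{\kappa\in\NN^n}\frac1{\kappa!}\,(\pa_\xi^\kappa u)\cdot(\pa_x^\kappa v).
\end{equation}
Put $\|u\|_\rho=\|u(\rho x,\rho\xi)\|$. This norm is submultiplicative for the commutative product. On polynomials of degree at most $d$, each partial derivative multiplies it by at most $d/\rho$. Since $nd^2/\rho^2\le4^{-nd}/4$, we get
\[
\|uv-u\cdot v\|_\rho\le\big(e^{nd^2/\rho^2}-1\big)\|u\|_\rho\|v\|_\rho\le\tfrac12\,4^{-nd}\,\|u\|_\rho\|v\|_\rho .
\]

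The Mahler measure $M$ is multiplicative. For a polynomial $w$ in $2n$ variables it satisfies
\[
M(w)\le\|w\|\le2^{2n\deg w}M(w)
\]
by \cite{Mah}. Applied to the rescaled polynomials, this gives $\|u\cdot v\|_\rho\ge4^{-nd}\|u\|_\rho\|v\|_\rho$. Therefore
\[
\rho^d\|f\|\ge\|f\|_\rho\ge\tfrac12\,4^{-nd}\,\|u\|_\rho\|v\|_\rho\ge\tfrac12\,4^{-nd}\,\|u\|\,\|v\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NP}]
We may clear denominators in the input $f$, and assume that it is not a scalar. By Proposition \ref{prop:height}, a reducible $f$ has a pair of non-scalar integral factors whose coefficients have $O(nd^2+\log\|f\|)$ bits. Their product can be checked in polynomial time using \eqref{eq:star}. So the problem is in NP.

For hardness we use \textsc{Subset Sum}: given distinct positive integers $a_1,\ldots,a_m$ and a positive integer $b$, decide whether some subset of the $a_i$ has sum $b$. This problem is NP-complete \cite[\S34.5.5]{CLRS}. We may assume $b\le\sum a_i$. Append the number $1+\sum a_i$ to the list, which does not change the answer. Then the total $\Sigma$ of the list satisfies $\Sigma>2b$. Keep the notation $a_1,\ldots,a_m$ for the new list, and put
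\[
(g_1,\ldots,g_N)=(5a_1,\ldots,5a_m,\,-5b,\,5(b-\Sigma)).
\]
These numbers satisfy the hypotheses of Proposition \ref{prop:zerosum}.

A proper nonempty subset with sum zero must contain exactly one of the two negative numbers. Passing to the complement if necessary, it contains $-5b$. So such a subset exists if and only if some subset of the $a_i$ has sum $b$. By Proposition \ref{prop:zerosum}, this happens if and only if $f$ is reducible in $A_n(\QQ)$.

Finally, $f$ has degree at most $4N$. By \eqref{eq:star}, $\|uv\|\le e^{d^2}\|u\|\|v\|$ for elements of $A_1$ of degree at most $d$. So $f$ and all the partial products defining it have polynomial size, and $f$ can be computed in polynomial time.
\end{proof}

\section{Examples and Remarks}

\begin{example}
Let $h$ be as in \eqref{eq:h}, and define $f\in A_1$ by
\[
f\pa=\pa\prod_{g\in\{1,3,9,27,40\}}(1-g^2h^2).
\]
For $\varepsilon_i\in\{0,\pm1\}$, the equation
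\[
\varepsilon_1+3\varepsilon_2+9\varepsilon_3+27\varepsilon_4=40\varepsilon_5
\]
holds only when all the $\varepsilon_i$ are equal. The minimal nonempty subsets of $\{\pm1,\pm3,\pm9,\pm27,\pm40\}$ with sum zero are therefore the five pairs $\{g,-g\}$, the set $\{1,3,9,27,-40\}$, and the negative of that set. By Proposition \ref{prop:zerosum}, $f$ has $120$ factorizations of length five, two of length two, and no others.
\end{example}

\begin{remark}
The elements in Proposition \ref{prop:zerosum} lie in the commutative subalgebra $\pa\,k[h^2,h^3]\,\pa^{-1}$ of $A_1$. This is the coordinate ring of a cuspidal cubic, whose Picard group is the additive group of $k$. That explains the appearance of zero-sum conditions, as in Kainrath's theorem. Commutative examples alone cannot give Theorem \ref{thm:main}. In a commutative domain, $v\mapsto f/v$ reverses the order of the divisors of $f$, so every divisor poset is isomorphic to its dual.
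\end{remark}

\begin{remark}
Theorem \ref{thm:main}(2) gives a dichotomy for a finite-dimensional complex Lie algebra $\mathfrak g$. If $\mathfrak g$ is abelian, then $U(\mathfrak g)$ has unique factorization, and its divisor posets are products of chains. Otherwise all finite bounded posets occur, including those that are not lattices.
\end{remark}

\begin{remark}
Polynomial coefficients are essential. The ring $k(x)[\pa]$ is a principal ideal domain, so all factorizations of one of its elements have the same length, by the Jordan--H\"older theorem. In particular, Theorem \ref{thm:NP} says nothing about the complexity of factoring operators with rational function coefficients.
\end{remark}

\section{Conclusion}

For complex Weyl algebras, for enveloping algebras of non-abelian complex Lie algebras, and for the quantum algebras in Theorem \ref{thm:main}, the finite factorization theorem of \cite{BHL} is the only constraint on divisor posets. In particular, the sets of lengths of nonzero non-units are $\{1\}$ and the nonempty finite subsets of $\{2,3,\ldots\}$. Over $\QQ$, the factors of an element of a Weyl algebra have polynomial size, but they cannot be found in polynomial time unless $\mathrm P=\mathrm{NP}$.

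Three questions remain open here. Our realization of arbitrary posets uses an uncountable algebraically closed field, and over $\QQ$ we obtain only the posets of Proposition \ref{prop:zerosum}. Our proof of simplicity uses the freeness of the action of $\sigma$, so it does not cover Weyl algebras in positive characteristic or quantum algebras at roots of unity. Finally, the reduction from \textsc{Subset Sum} uses large coefficients, and we do not know whether reducibility remains NP-hard when the coefficients are written in unary.

\end{document}
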